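\documentclass[a4paper,UKenglish,numberwithinsect]{lipics-v2021}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{xspace}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\NP}{\textsf{NP}\xspace}
\newcommand{\shifto}{\mathrm{shift}^{\circ}}
\newcommand{\untangling}{\textsc{Circular Untangling}\xspace}
\newcommand{\vcover}{\textsc{Vertex Cover}\xspace}

\newcommand{\spiderfig}[1]{%
\begin{tikzpicture}[dot/.style={circle,draw,fill=black,inner sep=1.5pt}]
  \draw[gray!40] (0,0) circle (2);
  \foreach \x/\lab [count=\k from 0] in {#1}{
    \node[dot] (\x) at ({90-360*\k/14}:2) {};
    \node at ({90-360*\k/14}:2.38) {$\lab$};}
  \foreach \x in {s1,s2,s3,a1,a2,a3,e1,f2}{\draw[gray] (r)--(\x);}
  \foreach \x/\y in {a1/b1,a2/b2,a3/b3,e1/e2,f2/f3}{\draw[very thick,blue] (\x)--(\y);}
  \foreach \x in {b2,e1,f3}{\node[dot,fill=white] at (\x) {};}
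\end{tikzpicture}}

\hideLIPIcs
\title{Untangling Circular Drawings: A Short Proof of NP-Completeness}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Problems, reductions and completeness}
\keywords{graph drawing, untangling, outerplanarity, NP-hardness}

\begin{document}
\nolinenumbers
\maketitle

\begin{abstract}
The problem \untangling asks whether a straight-line circular drawing of an outerplanar graph can be made crossing-free by moving at most $K$ vertices to other points of the circle. Bhore, Li, N\"ollenburg, Rutter, and Wu proved it \NP-complete by a two-stage reduction from \textsc{3-Partition}. We give a short, direct reduction from \vcover. It turns a graph with $m$ edges and vertex cover number $\tau$ into a drawing of linear size that needs exactly $m+\tau$ moves. The drawn graph is a star in which some edges are subdivided once, so the problem is hard already for trees. The same reduction excludes a polynomial-time approximation scheme unless $\mathsf{P}=\NP$.
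\end{abstract}

\section{Introduction}

A graph is outerplanar exactly if its vertices can be placed on a circle so that its edges, drawn as chords, do not cross. If we are handed a placement that does have crossings, for example after the graph has been edited, we would like to repair it and leave as many vertices as possible where they are. Bhore, Li, N\"ollenburg, Rutter, and Wu~\cite{BLNRW} introduced this problem and showed that it is \NP-complete. In this paper, we give a simpler proof of their theorem.

\subparagraph*{Related Work.}
When vertices may move anywhere in the plane, untangling with the fewest moves is \NP-hard by results of Goaoc et al.~\cite{Goaoc} and Verbitsky~\cite{Verbitsky}. For the circular problem, the only earlier hardness proof we know is that of Bhore et al.~\cite[Section~2]{BLNRW}. They first reduce \textsc{3-Partition} to a problem about arranging \emph{chunks} of distinct integers so as to obtain a long increasing subsequence. This stage needs padding against reversed chunks, a lexicographic tie-breaking step, and a divisibility argument. They then turn the chunks into cycles through a common cut-vertex. They also bound the number of moves and give an algorithm for drawings in which one edge takes part in all crossings; we do not revisit those results.

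Our construction is close to hardness proofs for problems that ask to make equal letters of a string contiguous. Convex recoloring of paths is \NP-hard by Moran and Snir~\cite{MoranSnir}, and Kanj and Kratsch~\cite{KanjKratsch} showed that two occurrences of each color suffice. Dondi and Sikora~\cite[Section~5]{DondiSikora} proved the related \textsc{Longest Run Subsequence} problem \textsf{APX}-hard with two occurrences of each letter. Their reduction represents a vertex by two equal letters that enclose one letter per incident edge, and it places separators between the gadgets. We use the same vertex gadget, but need neither their edge gadgets nor a normal form for solutions. Our count $m+\tau$ is that of Poljak's observation~\cite{Poljak} that subdividing an edge twice raises the vertex cover number by one. As in~\cite{BLNRW}, a single cut-vertex forces groups of vertices to be consecutive. The proof below relies on none of these results.

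\subparagraph*{Preliminaries and Problem Definition.}
A \emph{circular drawing} $\delta_G$ of a graph $G$, or \emph{drawing} for short, puts the vertices on distinct points of a circle and represents the edges by chords. Two edges cross if and only if they have four distinct endpoints that alternate along the circle. The drawing is \emph{planar} if no two edges cross. A \emph{move} takes one vertex to an unoccupied point of the circle, and an \emph{untangling} is a sequence of moves that ends in a planar drawing. A vertex that it never moves is \emph{fixed}. The \emph{circular shifting number} $\shifto(\delta_G)$ is the least number of moves in an untangling of $\delta_G$.

\begin{problem}[\underline{\untangling}]
The input is a circular drawing $\delta_G$ of an outerplanar graph $G$ together with an integer $K$. Is $\shifto(\delta_G)\le K$?
\end{problem}

A \emph{vertex cover} of a graph $H$ is a set of vertices that contains an endpoint of every edge, and $\tau(H)$ is the least size of such a set. The problem \vcover asks, given $H$ and $k$, whether $\tau(H)\le k$. It is \NP-complete~\cite{Karp}, and this is the only external fact that our main proof uses.

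\subparagraph*{Contributions.}
Section~\ref{sec:hardness} contains the complete proof that \untangling is \NP-complete. The idea is to use a tree whose drawings are planar precisely when certain disjoint pairs of vertices are consecutive on the circle. In Section~\ref{sec:consequences}, we read off two further results from the same reduction: hardness of approximation, and hardness of the chunk problem of Bhore et al.\ for chunks of length at most two.

\section{Complexity of Circular Untangling}
\label{sec:hardness}

Our goal is the following statement. Its first assertion is the theorem of Bhore et al.~\cite{BLNRW}.

\begin{theorem}
\label{thm:main}
\untangling is \NP-complete. This remains true if $G$ is required to be a star in which some edges are subdivided once.
\end{theorem}

The problem belongs to \NP. Indeed, only the cyclic order of the vertices matters, and every cyclic order of $n$ vertices can be reached in at most $n$ moves. So we can guess at most $\min\{K,n\}$ moves and test the resulting order for crossings. For hardness, let $(H,k)$ be an instance of \vcover, where $H$ has vertices $1,\dots,p$ and $m$ edges.

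\subparagraph*{Construction.}
The graph $G$ has a \emph{center} $r$ and the following further vertices:
\begin{itemize}
\item for each vertex $i$ of $H$, a \emph{pair} $\{a_i,b_i\}$ and a \emph{separator} $s_i$;
\item for each edge $e=ij$ of $H$, a \emph{pair} $\{e_i,e_j\}$.
\end{itemize}
We join the two vertices of each pair, and we join $r$ to every separator and to one vertex of each pair. Thus $G$ is a star with some edges subdivided once; in particular, it is outerplanar.

The \emph{block} $B_i$ is the sequence that starts with $a_i$, lists in any order the vertices $e_i$ for the edges $e$ of $H$ incident to $i$, and ends with $b_i$. The drawing $\delta_G$ has the clockwise order
\[
  r,\ B_1,\ s_1,\ B_2,\ s_2,\ \dots,\ B_p,\ s_p;
\]
see Figure~\ref{fig:reduction}. It has $n=3p+2m+1$ vertices and can be built in polynomial time.

\begin{figure}[tb]
\centering
\spiderfig{r/r,a1/a_1,e1/e_1,b1/b_1,s1/s_1,a2/a_2,e2/e_2,f2/f_2,b2/b_2,s2/s_2,a3/a_3,f3/f_3,b3/b_3,s3/s_3}
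\hfil
\spiderfig{r/r,a1/a_1,b1/b_1,s1/s_1,a2/a_2,b2/b_2,e2/e_2,e1/e_1,f2/f_2,f3/f_3,s2/s_2,a3/a_3,b3/b_3,s3/s_3}
\caption{Left: the drawing $\delta_G$ when $H$ is the path with edges $e=12$ and $f=23$. The edges of the pairs are bold. Right: the order produced from the vertex cover $\{2\}$ by moving the three white vertices, redrawn with even spacing.}
\label{fig:reduction}
\end{figure}

\begin{observation}
\label{obs:pairs}
A drawing of $G$ is planar if and only if the two vertices of every pair are consecutive on the circle.
\end{observation}
\begin{proof}
If every pair is consecutive, then the edges of the pairs cross nothing. All other edges share the endpoint $r$, so they do not cross each other. If a pair $\{x,y\}$ is not consecutive, then the connected graph $G-\{x,y\}$ has vertices on both sides of the chord $xy$, so one of its edges crosses $xy$.
\end{proof}

The next two lemmas give $\shifto(\delta_G)=m+\tau(H)$. Hence $\tau(H)\le k$ if and only if $\shifto(\delta_G)\le m+k$, which proves Theorem~\ref{thm:main}.

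\begin{lemma}
\label{lem:upper}
A vertex cover $C$ of $H$ yields an untangling of $\delta_G$ with $m+|C|$ moves.
\end{lemma}
\begin{proof}
For each $i\in C$, move $b_i$ directly after $a_i$. Write each edge of $H$ as $e=ij$ with $i\in C$, and move $e_j$ directly after $e_i$. This makes all these pairs consecutive. The remaining pairs are the $\{a_j,b_j\}$ with $j\notin C$. They are consecutive too, since every vertex $e_j$ has left the block $B_j$ and no vertex has entered it. By Observation~\ref{obs:pairs}, the drawing is now planar.
\end{proof}

\begin{lemma}
\label{lem:lower}
An untangling of $\delta_G$ with $t$ moves yields a vertex cover of $H$ of size at most $t-m$.
\end{lemma}
\begin{proof}
The fixed vertices cut the circle into disjoint open arcs, which we call \emph{gaps}. Every vertex that lies in a gap in $\delta_G$ is moved. By Observation~\ref{obs:pairs}, \emph{if both vertices of a pair are fixed, then one of the two arcs between them is a gap}.

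Let $C$ be the set of all $i$ such that $a_i$ or $b_i$ is moved, and let $U$ be the set of edges of $H$ with no endpoint in $C$. Adding one endpoint of each edge in $U$ to $C$ gives a vertex cover of size at most $|C|+|U|$. We assign distinct moved vertices to the elements of $C$ and to the edges of $H$.
\begin{enumerate}
\item Each $i\in C$ receives a moved vertex among $a_i$ and $b_i$.
\item Each edge $e=ij\in U$ receives both $e_i$ and $e_j$. Here $a_i,b_i,a_j,b_j$ are all fixed. Of the two arcs between $a_i$ and $b_i$, one contains $a_j$, so the other one, which contains $e_i$, is a gap. Thus $e_i$ is moved, and by symmetry so is $e_j$.
\item Each edge $e=ij\notin U$ receives a moved vertex among $e_i$ and $e_j$, if there is one. Otherwise, one of the arcs between $e_i$ and $e_j$ is a gap. It contains $s_i$ or $s_j$, and $e$ receives this separator. Different pairs bound different gaps, so no separator is assigned twice.
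\end{enumerate}
Therefore $t\ge |C|+2|U|+(m-|U|)$, that is, $|C|+|U|\le t-m$.
\end{proof}

\section{Consequences of the Reduction}
\label{sec:consequences}

We first consider approximation. Alimonti and Kann~\cite{AlimontiKann} showed that finding a minimum vertex cover of a cubic graph has no polynomial-time approximation scheme (PTAS) unless $\mathsf{P}=\NP$.

\begin{corollary}
Unless $\mathsf{P}=\NP$, there is no PTAS for finding an untangling with the fewest moves, even for the trees of Theorem~\ref{thm:main}.
\end{corollary}
\begin{proof}
Let $H$ be cubic, so that $m\le 3\tau(H)$. From an untangling with at most $(1+\varepsilon)(m+\tau(H))$ moves, the proof of Lemma~\ref{lem:lower} computes in polynomial time a vertex cover of size at most $\tau(H)+\varepsilon(m+\tau(H))\le(1+4\varepsilon)\tau(H)$.
\end{proof}

Next, we recover the intermediate result of Bhore et al.~\cite{BLNRW} in a stronger form. An instance of their problem \textsc{Distinct Increasing Chunk Ordering with Reversals} (\textsc{Dist-ICOR}) consists of a number $M$ and sequences of positive integers, called chunks, with no integer occurring twice in total. It asks whether the chunks, each possibly reversed, can be concatenated in some order so that the result has an increasing subsequence of length $M$.

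\begin{corollary}
\textsc{Dist-ICOR} is \NP-complete even if all chunks have length at most two.
\end{corollary}
\begin{proof}
The concatenation and the subsequence form a certificate. For hardness, number the vertices of $\delta_G$ other than $r$ by $1,\dots,n-1$, clockwise from $r$, and take the pairs and the separators as chunks. By Observation~\ref{obs:pairs}, the concatenations are exactly the orders of the planar drawings of $G$, read clockwise from $r$. Such an order has an increasing subsequence of length $M$ if and only if it can be reached from $\delta_G$ by at most $n-1-M$ moves that leave $r$ fixed. The untangling of Lemma~\ref{lem:upper} does leave $r$ fixed. So, by Lemmas~\ref{lem:upper} and~\ref{lem:lower}, the largest attainable $M$ is $n-1-m-\tau(H)$.
\end{proof}

\section{Conclusion and Outlook}

The hardness of \untangling is present as soon as disjoint pairs of vertices have to be made consecutive, and a subdivided star is enough to express this requirement. Both our reduction and that of Bhore et al.\ use a cut-vertex of unbounded degree. They therefore leave two natural cases undecided: (i)~trees of bounded degree, and (ii)~disjoint unions of paths.

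\begin{thebibliography}{9}

\bibitem{AlimontiKann}
P.~Alimonti and V.~Kann.
Some APX-completeness results for cubic graphs.
\emph{Theoretical Computer Science}, 237:123--134, 2000.

\bibitem{BLNRW}
S.~Bhore, G.~Li, M.~N\"ollenburg, I.~Rutter, and H.-Y.~Wu.
Untangling circular drawings: Algorithms and complexity.
\emph{Computational Geometry}, 111:101975, 2023.
Preliminary version in ISAAC 2021. We refer to the version arXiv:2111.09766.

\bibitem{DondiSikora}
R.~Dondi and F.~Sikora.
The longest run subsequence problem: Further complexity results.
In \emph{Combinatorial Pattern Matching (CPM 2021)}, volume 191 of \emph{LIPIcs}, 2021. arXiv:2011.08119.

\bibitem{Goaoc}
X.~Goaoc, J.~Kratochv\'il, Y.~Okamoto, C.-S.~Shin, A.~Spillner, and A.~Wolff.
Untangling a planar graph.
\emph{Discrete \& Computational Geometry}, 42(4):542--569, 2009.

\bibitem{KanjKratsch}
I.~A.~Kanj and D.~Kratsch.
Convex recoloring revisited: Complexity and exact algorithms.
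In \emph{Computing and Combinatorics (COCOON 2009)}, volume 5609 of \emph{LNCS}. Springer, 2009.

\bibitem{Karp}
R.~M.~Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103. Plenum Press, 1972.

\bibitem{MoranSnir}
S.~Moran and S.~Snir.
Convex recolorings of strings and trees: Definitions, hardness results and algorithms.
\emph{Journal of Computer and System Sciences}, 74(5):850--869, 2008.

\bibitem{Poljak}
S.~Poljak.
A note on stable sets and colorings of graphs.
\emph{Commentationes Mathematicae Universitatis Carolinae}, 15(2):307--309, 1974.

\bibitem{Verbitsky}
O.~Verbitsky.
On the obfuscation complexity of planar graphs.
\emph{Theoretical Computer Science}, 396:294--300, 2008.

\end{thebibliography}

\end{document}
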